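\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\str#1{\mathbf{#1}}
\def\K{\mathcal K}
\def\F{\mathcal F}
\def\Lead{\mathcal L}
\def\Z{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Forb}{Forb}
\def\PSL{\mathrm{PSL}}
\def\PGaL{\mathrm{P\Gamma L}}
\def\Fraisse{Fra\"{\i}ss\'e}

\begin{document}

\title{$\mathbf H_4$-free 3-hypertournaments do not have EPPA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the class of finite $\mathbf H_4$-free 3-hypertournaments does not have the extension property for partial automorphisms (EPPA), and that neither does any unbounded hereditary subclass. Kone\v cn\'y proved the failure of EPPA for Sullivan's classes of $n$-hypertournaments with $n\geq 4$, leaving arity three open. Our obstacle comes from the structure of finite groups with few commuting involutions. We also give an amalgamation class with one ternary relation whose limit has an amenable automorphism group and lacks the strict order property, but which has no precompact expansion with EPPA.
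\end{abstract}
\maketitle

\section{Introduction}
A \emph{3-hypertournament} is a set of vertices on which every triple is given one of its two cyclic orientations. Formally, it is a structure with a ternary relation $R$ which holds only on triples of distinct vertices, is invariant under cyclic shifts, and contains exactly one of $(a,b,c)$ and $(a,c,b)$ for all distinct $a,b,c$. Its \emph{reverse} is obtained by changing the orientation of every triple.

\begin{example}\label{ex:basic}
The following 3-hypertournaments will be used throughout.
\begin{enumerate}
\item The \emph{cyclic order} $\str C_N$ consists of $N$ points of a circle, with all triples oriented counterclockwise.
\item The vertices of $\str H_4$ are the corners of a tetrahedron, and each face is oriented counterclockwise when seen from outside. We have $\Aut(\str H_4)=\Alt(4)$, and $\str H_4$ is isomorphic to its reverse.
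\item The vertex set of $\str W_m$ is $\Z_2^m$. For $x\neq y$ let $i(x,y)$ be the first coordinate in which $x$ and $y$ differ. Any three distinct vertices can be named $x,y,z$ so that $i(x,y)>i(x,z)=i(y,z)$. We put $(x,y,z)$ and its cyclic shifts in $R$ if and only if $x$ and $z$ agree in the coordinate $i(x,y)$. All translations are automorphisms of $\str W_m$, and $\str W_2\cong\str H_4$.
\end{enumerate}
\end{example}

The $\str H_4$-free 3-hypertournaments form one of the four amalgamation classes found by Cherlin and studied in~\cite{CHKN}. They are a ternary analogue of linear orders, which are the tournaments omitting the cyclic triangle. Sullivan~\cite{Sullivan} placed them in a large family. A finite 3-hypertournament with at least four vertices is \emph{pair-cancelling} if for all distinct $u,v$ there are $x,y$ with $(u,v,x)\in R$ and $(v,u,y)\in R$. Sullivan defined this notion for $n$-hypertournaments of every arity $n\geq 3$. He showed that omitting any family $\F$ of pair-cancelling structures gives a strong amalgamation class $\Forb(\F)$.

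We study the following property of these classes. It originates in Hrushovski's theorem on graphs~\cite{Hrushovski}.

\begin{definition}
A \emph{partial automorphism} of a structure $\str A$ is an isomorphism between two of its substructures. An \emph{EPPA-witness} for $\str A$ is a finite structure $\str B$ containing $\str A$ such that every partial automorphism of $\str A$ extends to an automorphism of $\str B$. A class $\K$ has \emph{EPPA} if each of its members has an EPPA-witness in $\K$.
\end{definition}

For tournaments, EPPA is a well-known question of Herwig and Lascar~\cite{HL}. In higher arities the following was proved recently.

\begin{theorem}[Kone\v cn\'y~\cite{Konecny}]\label{thm:konecny}
Let $\F$ be a family of finite pair-cancelling $n$-hypertournaments.
\begin{enumerate}
\item If $n\geq 3$, then the class of all linear orderings of members of $\Forb(\F)$ is Ramsey.
\item If $n\geq 4$, then $\Forb(\F)$ does not have EPPA.
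\end{enumerate}
\end{theorem}

This leaves EPPA undecided for $n=3$. The two standard obstacles, a definable order and a non-amenable automorphism group, are both absent in the $\str H_4$-free case. Indeed, the theory of the generic $\str H_4$-free 3-hypertournament is $\mathrm{NSOP}_4$ by Miguel-G\'omez~\cite{MG}, and its automorphism group is amenable by Theorem~\ref{thm:konecny}~(1). Our main result settles this case.

\begin{theorem}\label{thm:main}
Every 3-hypertournament which is an EPPA-witness for $\str C_{258}$ contains $\str H_4$. Consequently, no unbounded hereditary class of finite $\str H_4$-free 3-hypertournaments has EPPA. In particular, $\Forb(\{\str H_4\})$ does not have EPPA.
\end{theorem}

With the classification of finite simple groups, the argument extends to further classes.

\begin{theorem}\label{thm:general}
For every $m\geq 2$ there is $N$ such that every 3-hypertournament which is an EPPA-witness for $\str C_N$ contains $\str W_m$ or its reverse. Consequently, no unbounded hereditary class of finite 3-hypertournaments omitting these two structures has EPPA.
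\end{theorem}

For $m\geq 2$ both $\str W_m$ and its reverse are pair-cancelling, because the translation by $u+v$ exchanges $u$ and $v$. Thus omitting them gives one of Sullivan's classes.

Our proofs work with automorphisms of even order, and naming a single vertex removes all of these. It is therefore natural to ask whether, in a finite relational language, EPPA can always be recovered by a small expansion when the two standard obstacles are absent. We show that it cannot.

\begin{theorem}\label{thm:expansions}
There is a strong amalgamation class $\Lead$, in a language with one ternary relation, such that
\begin{enumerate}
\item the theory of its \Fraisse{} limit $\str M$ is $\mathrm{NSOP}_4$, and so it does not have the strict order property;
\item the class of all linear orderings of members of $\Lead$ is Ramsey, and so $\Aut(\str M)$ is amenable; and
\item no precompact expansion of $\Lead$ has EPPA.
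\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:groups} collects the group theory that we need. In Section~\ref{sec:circle} we show that the automorphism groups of EPPA-witnesses for cyclic orders must be complicated. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:H4} and Theorem~\ref{thm:general} in Section~\ref{sec:general}. Theorem~\ref{thm:expansions} is proved in Section~\ref{sec:expansions}, and Section~\ref{sec:conclusion} discusses what we leave undecided.

\section{Preliminaries}\label{sec:prelim}
All structures are relational and all substructures are induced. The vertex set of $\str A$ is denoted by $A$. A class of finite structures is \emph{hereditary} if it is closed under isomorphisms and substructures, and \emph{unbounded} if it has arbitrarily large members. For amalgamation classes and \Fraisse{} limits see~\cite{Hodges}. In a finite language, the theory of a \Fraisse{} limit eliminates quantifiers.

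An \emph{expansion} of a class $\K$ is a hereditary class in a larger relational language whose reducts form $\K$. It is \emph{precompact} if every member of $\K$ has only finitely many expansions in it.

A class $\K$ is \emph{Ramsey} if for all $\str A,\str B\in\K$ there is $\str C\in\K$ such that every 2-colouring of the copies of $\str A$ in $\str C$ is constant on the copies lying in some copy of $\str B$. If the class of all linear orderings of members of a strong amalgamation class is Ramsey, then the automorphism group of the \Fraisse{} limit is amenable; see~\cite{KPT,AKL}.

A theory is $\mathrm{NSOP}_4$ if the following holds for every formula $\varphi(\bar x,\bar y)$. Whenever some model contains tuples $\bar a_0,\bar a_1,\ldots$ with $\varphi(\bar a_i,\bar a_j)$ for all $i<j$, some model contains tuples $(\bar b_i)_{i\in\Z_4}$ with $\varphi(\bar b_i,\bar b_{i+1})$ for all $i\in\Z_4$. Such a theory defines no partial order with infinite chains, that is, it does not have the \emph{strict order property}.

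\begin{observation}\label{obs:cyclic}
Every unbounded hereditary class of finite 3-hypertournaments contains all finite cyclic orders.
\end{observation}
\begin{proof}
Order the vertices of a large member linearly, and colour each increasing triple according to whether it belongs to $R$. Ramsey's theorem gives a monochromatic set of size $N$. In either colour, this set induces a copy of $\str C_N$.
\end{proof}

\section{Previous work --- involutions in finite groups}\label{sec:groups}
For a finite group $G$ we denote by $O(G)$ its largest normal subgroup of odd order. We write $[g,h]=ghg^{-1}h^{-1}$, and $G^{(d)}$ is the $d$-th term of the derived series, where $G^{(0)}=G$. If $G$ acts on a set, then $G_x$ is the stabiliser of $x$.

Suppose that $G$ has no subgroup $\Z_2^2$. Then a Sylow 2-subgroup of $G$ has at most one involution, and so it is cyclic or generalised quaternion (see~\cite{Gorenstein}). Such groups $G$ are described by three classical theorems. We count $\Z_2^2$ as a dihedral group.

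\begin{theorem}\label{thm:sylow}
Let $G$ be a finite group with $O(G)=1$, and let $S$ be a Sylow 2-subgroup of $G$.
\begin{enumerate}
\item \textup{(Burnside, see~\cite{Gorenstein})} If $S$ is cyclic, then $G=S$.
\item \textup{(Brauer, Suzuki~\cite{BS})} If $S$ is generalised quaternion, then the centre of $G$ has order two.
\item \textup{(Gorenstein, Walter~\cite{GW})} If $S$ is dihedral, then $G$ is isomorphic to $S$, to $\Alt(7)$, or to a subgroup of $\PGaL_2(q)$ containing $\PSL_2(q)$, where $q$ is odd.
\end{enumerate}
\end{theorem}

The next group of results is needed only in Section~\ref{sec:general}, where we also use the classification of finite simple groups.

\begin{theorem}\label{thm:tools}\leavevmode
\begin{enumerate}
\item \textup{(Feit, Thompson~\cite{FT})} Finite groups of odd order are solvable.
\item \textup{(See Mann~\cite{Mann})} For every $k$ there is $r$ such that every finite 2-group with no subgroup $\Z_2^k$ is generated by $r$ elements.
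\item \textup{(Zassenhaus~\cite{Zassenhaus})} The derived length of a solvable group of $n\times n$ matrices over a field is bounded in terms of $n$.
\end{enumerate}
\end{theorem}

\section{Witnesses for cyclic orders}\label{sec:circle}
Let $\mathbb T=\mathbb R/\Z$ be the oriented circle. For $x\in\mathbb T$ let $P_x$ be the group of all orientation-preserving homeomorphisms of $\mathbb T$ which are the identity on a neighbourhood of $x$. The following lemma is a classical trick, which goes back to Anderson~\cite{Anderson}.

\begin{lemma}\label{lem:commutator}
Every element of $P_x$ is a commutator of two elements of $P_x$.
\end{lemma}
\begin{proof}
Let $f\in P_x$ be the identity outside a closed arc $I$ not containing $x$. View $\mathbb T\setminus\{x\}$ as an interval, and choose $t\in P_x$ which moves $I$ entirely to the right of itself. The arcs $t^i(I)$, $i\geq 0$, are pairwise disjoint and avoid a fixed neighbourhood of $x$.

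Let $h$ agree with $t^ift^{-i}$ on $t^i(I)$ for every $i\geq 0$, and let it be the identity elsewhere. This is a bijection preserving the cyclic order, so $h\in P_x$. The map $tht^{-1}$ is the identity on $I$ and agrees with $h$ outside $I$. Hence $f=h(tht^{-1})^{-1}=[h,t]$.
\end{proof}

Relations between homeomorphisms need not hold between the automorphisms which extend their finite restrictions. What is preserved is the trajectory of a given point under a given word, and this is enough for the following.

\begin{proposition}\label{prop:circle}
Let $d\geq 1$ and $N=4^{d+1}+2$. Let $\str B$ be an EPPA-witness for $\str C_N$ and put $G=\Aut(\str B)$. Then there is a vertex $x$ such that $(G_x)^{(d)}\not\subseteq O(G)$.
\end{proposition}
\begin{proof}
Put $x_1=7/8$ and $x_2=1/8$. Choose $f_1\in P_{x_1}$ and $f_2\in P_{x_2}$ with
$$f_1(0)=\tfrac14,\qquad f_1(\tfrac12)=\tfrac34,\qquad f_2(\tfrac14)=\tfrac12,\qquad f_2(\tfrac34)=0.$$
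This is possible because, after cutting the circle at $x_i$, the prescribed part of $f_i$ is increasing. The map $f_2f_1$ exchanges $0$ and $1/2$.

Let $w_0$ be a single variable, and let $w_{j+1}$ be the commutator of two copies of $w_j$ in disjoint sets of variables. The word $w=w_d$ has $2^d$ variables and length $4^d$, and all its values in a group $H$ lie in $H^{(d)}$. Applying Lemma~\ref{lem:commutator} repeatedly, we write
$$f_i=w(s_{i,1},\ldots,s_{i,2^d}),\qquad s_{i,j}\in P_{x_i},\quad i=1,2.$$

This expresses $f_2f_1$ as a product of $2\cdot 4^d$ factors of the form $s_{i,j}^{\pm1}$. Apply these factors one at a time to $0$ and to $1/2$. Each of the two trajectories ends where the other one starts, so together they visit at most $4^{d+1}$ points. Choose a set $A\subseteq\mathbb T$ of size $N$ which contains both trajectories as well as $x_1$ and $x_2$. We identify $\str C_N$ with the cyclic order on $A$.

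The restriction of $s_{i,j}$ to $A\cap s_{i,j}^{-1}(A)$ is a partial automorphism of $\str C_N$ fixing $x_i$. Extend it to $\hat s_{i,j}\in G_{x_i}$ and put
$$g_i=w(\hat s_{i,1},\ldots,\hat s_{i,2^d})\in (G_{x_i})^{(d)}.$$
If $a,b\in A$, $\varepsilon=\pm1$ and $s_{i,j}^{\varepsilon}(a)=b$, then also $\hat s_{i,j}^{\,\varepsilon}(a)=b$. Following the two trajectories, we see that $g_2g_1$ exchanges $0$ and $1/2$. Thus $g_2g_1$ has even order, and so $g_1$ and $g_2$ cannot both lie in $O(G)$.
\end{proof}

\section{$\mathbf H_4$-free hypertournaments}\label{sec:H4}
We now show that the conclusion of Proposition~\ref{prop:circle} fails for $d=3$ when $\str B$ is $\str H_4$-free.

\begin{lemma}\label{lem:involutions}
Let $\str B$ be a finite 3-hypertournament and put $G=\Aut(\str B)$.
\begin{enumerate}
\item The stabiliser of every vertex has odd order.
\item If $G$ has a subgroup $V\cong\Z_2^2$, then every orbit of $V$ induces $\str H_4$.
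\end{enumerate}
\end{lemma}
\begin{proof}
(1) An involution in $G_x$ would exchange two vertices $y$ and $z$. It would then map $(x,y,z)$ to $(x,z,y)$, while exactly one of these triples lies in $R$.

(2) By (1), the group $V$ acts freely. So each orbit has four vertices, and $V$ acts on it as the Klein subgroup of $\Alt(4)$. This subgroup is transitive on the four triples, so it preserves at most two 3-hypertournaments on the orbit. It preserves $\str H_4$ and its reverse, and hence there are no others.
\end{proof}

\begin{lemma}\label{lem:rankone}
Let $G$ be a finite group with no subgroup $\Z_2^2$, and let $H$ be a subgroup of odd order. Then $H^{(3)}\subseteq O(G)$.
\end{lemma}
\begin{proof}
Passing to $G/O(G)$ does not change the Sylow 2-subgroups. We may therefore assume that $O(G)=1$, and we have to show that $H^{(3)}=1$. If the Sylow 2-subgroups are cyclic, then $H=1$ by Theorem~\ref{thm:sylow}~(1).

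Otherwise they are generalised quaternion, and the centre $Z$ of $G$ has order two. The group $\bar G=G/Z$ has dihedral Sylow 2-subgroups, and $H$ embeds into it. Moreover $O(\bar G)=1$. Indeed, the preimage of $O(\bar G)$ is the direct product of $Z$ with a group of odd order, and the latter is characteristic in the preimage and hence normal in $G$.

So Theorem~\ref{thm:sylow}~(3) applies to $\bar G$. If $\bar G$ is a 2-group, then $H=1$. If $\bar G\cong\Alt(7)$, then $H$ has order $1$, $3$, $5$, $7$, $9$ or $21$, and $H^{(2)}=1$. In the remaining case $H^{(1)}$ embeds into $\PSL_2(q)$, because $\PGaL_2(q)/\PSL_2(q)$ is abelian. By Dickson's list of subgroups~\cite[II.8.27]{Huppert}, a subgroup of $\PSL_2(q)$ of odd order is cyclic or conjugate to a group of upper triangular matrices. In both cases it is metabelian, so $H^{(3)}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
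Suppose that an $\str H_4$-free 3-hypertournament $\str B$ is an EPPA-witness for $\str C_{258}$, and put $G=\Aut(\str B)$. By Lemma~\ref{lem:involutions}, the group $G$ has no subgroup $\Z_2^2$ and all vertex stabilisers have odd order. Lemma~\ref{lem:rankone} gives $(G_x)^{(3)}\subseteq O(G)$ for every vertex $x$. Since $258=4^4+2$, this contradicts Proposition~\ref{prop:circle}. The statement about classes follows from Observation~\ref{obs:cyclic}.
\end{proof}

\section{Larger forbidden structures}\label{sec:general}
To prove Theorem~\ref{thm:general} we generalise Lemma~\ref{lem:rankone} and Lemma~\ref{lem:involutions}~(2) from $\Z_2^2$ to $\Z_2^k$.

\subsection{Groups of bounded 2-rank}
The following lemma is a routine consequence of the classification. We use standard properties of the generalised Fitting subgroup~\cite{Aschbacher} and of groups of Lie type~\cite{GLS}.

\begin{lemma}\label{lem:rank}
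For every $k$ there is $d$ with the following property. If $G$ is a finite group with no subgroup $\Z_2^k$ and $H$ is a subgroup of odd order, then $H^{(d)}\subseteq O(G)$.
\end{lemma}
\begin{proof}
In this proof, ``bounded'' means bounded in terms of $k$. As before we may assume that $O(G)=1$. The group $H$ is solvable and we have to bound its derived length. Let $r$ be given by Theorem~\ref{thm:tools}~(2). Every 2-subgroup of $G$ is generated by $r$ elements, and so $\Z_2^{r+1}$ is not a section of $G$, that is, not a quotient of a subgroup.

Since $O(G)=1$, the Fitting subgroup $Q$ of $G$ is a 2-group. Let $E$ be the product of the components of $G$. The centraliser of the generalised Fitting subgroup $QE$ is contained in $Q$, so $H$ acts faithfully on $QE$. An automorphism of $Q$ of odd order is trivial if it is trivial on the Frattini quotient $Q/\Phi(Q)$. An automorphism of the perfect group $E$ is trivial if it is trivial on $E/Z(E)$. Hence $H$ embeds into
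$$\Aut(Q/\Phi(Q))\times\Aut(E/Z(E)).$$
The first factor has bounded order because $|Q/\Phi(Q)|\leq 2^r$.

Write $E/Z(E)=S_1\times\cdots\times S_t$, where the $S_i$ are non-abelian simple groups. Each of them has even order, so $t\leq r$. The group $\Aut(E/Z(E))$ has the normal subgroup $\prod_i\Aut(S_i)$, and the quotient embeds into $\Sym(t)$. It remains to bound the derived length of solvable subgroups of each $\Aut(S_i)$.

If $S_i$ is sporadic or alternating, then it has bounded order, since large alternating groups contain $\Z_2^{r+1}$. The same holds for the Tits group. Otherwise $S_i$ is of Lie type. Its Weyl group is a section of $G$, and a finite Coxeter group of rank $\ell$ contains $\Z_2^{\lceil \ell/2\rceil}$. So the Lie rank of $S_i$ is bounded, and $S_i$ has a faithful matrix representation of bounded degree. By Theorem~\ref{thm:tools}~(3), its solvable subgroups have bounded derived length. Finally, the outer automorphism group of $S_i$ has derived length at most three.
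\end{proof}

\subsection{Translation-invariant hypertournaments}

\begin{lemma}\label{lem:canonical}
For every $m\geq 2$ there is $k$ such that every translation-invariant 3-hypertournament on $\Z_2^k$ contains $\str W_m$ or its reverse.
\end{lemma}
\begin{proof}
By the Graham--Leeb--Rothschild theorem~\cite{GLR}, there is $k$ such that every 2-colouring of the 2-dimensional subspaces of $\Z_2^k$ is constant on those lying in some $m$-dimensional subspace.

Let $\str B$ be a translation-invariant 3-hypertournament on $\Z_2^k$. By the proof of Lemma~\ref{lem:involutions}~(2), on each 2-dimensional subspace $\str B$ agrees either with $\str W_k$ or with its reverse. Colour the subspaces accordingly, and let $U$ be a monochromatic $m$-dimensional subspace. Every triple in $U$ is a translate of a triple lying in a 2-dimensional subspace of $U$. So on the whole of $U$, the structure $\str B$ agrees with $\str W_k$ or with its reverse.

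By Gaussian elimination, exactly $m$ coordinates occur as $i(x,y)$ for distinct $x,y\in U$. The projection of $U$ to these coordinates is a bijection onto $\Z_2^m$. It preserves the order of first differences and the entries in the coordinates where they occur. Thus it is an isomorphism from the structure induced by $\str W_k$ on $U$ to $\str W_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Given $m$, take $k$ from Lemma~\ref{lem:canonical} and $d\geq1$ from Lemma~\ref{lem:rank}, and put $N=4^{d+1}+2$. Let a 3-hypertournament $\str B$ be an EPPA-witness for $\str C_N$.

All vertex stabilisers in $\Aut(\str B)$ have odd order. By Proposition~\ref{prop:circle} and Lemma~\ref{lem:rank}, the group $\Aut(\str B)$ therefore has a subgroup $\Z_2^k$. This subgroup acts freely, so Lemma~\ref{lem:canonical} applies to each of its orbits. The statement about classes follows from Observation~\ref{obs:cyclic}.\qed

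\section{An obstacle which survives expansions}\label{sec:expansions}
In this section we use the variant of hypertournaments due to Assous (see~\cite{CHKN}), in which each triple carries a linear order instead of a cyclic one.

\begin{definition}
A \emph{linear 3-hypertournament} is a structure $\str A$ with a ternary relation $R$ which consists of exactly one enumeration of each 3-element subset of $A$. Distinct vertices $u,v$ of a set $X\subseteq A$ form a \emph{leading pair} $(u,v)$ of $X$ if $(u,v,x)\in R$ for all $x\in X\setminus\{u,v\}$.

We denote by $\Lead$ the class of all finite linear 3-hypertournaments in which every set of at least two vertices has a leading pair.
\end{definition}

The class $\Lead$ is clearly hereditary. We first show that its members have almost no symmetries. Amalgamation classes of rigid structures with no definable linear order were considered earlier by Cameron; see~\cite[Section~9]{Cameron}.

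\begin{lemma}\label{lem:rigid}
If $\str B\in\Lead$ and $g\in\Aut(\str B)$ fixes a vertex, then $g$ is the identity.
\end{lemma}
\begin{proof}
Suppose that $g$ has an orbit $X$ with at least three vertices, and let $(u,v)$ be a leading pair of $X$. Some power of $g$ maps it to a leading pair $(v,w)$ of $X$. If $w\neq u$, then $R$ contains both $(u,v,w)$ and $(v,w,u)$. If $w=u$, then $R$ contains both $(u,v,x)$ and $(v,u,x)$ for any third vertex $x\in X$. Both cases are impossible.

Hence all orbits of $g$ have at most two vertices. If $g$ fixed $x$ and exchanged $y$ with $z$, it would move the unique enumeration of $\{x,y,z\}$ which belongs to $R$.
\end{proof}

The other properties of $\Lead$ all follow from one completion procedure. It is the procedure used by Kone\v cn\'y~\cite{Konecny} to prove Theorem~\ref{thm:konecny}~(1).

\begin{lemma}\label{lem:completion}
Let $\Gamma$ be a finite graph and let $R$ be a ternary relation on its vertices. Suppose that every triple in $R$ spans a triangle of $\Gamma$, and that $R$ induces a member of $\Lead$ on every clique of $\Gamma$. Then $R$ can be extended to a member of $\Lead$ without changing it on any clique.
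\end{lemma}
\begin{proof}
Order the non-edges of $\Gamma$ linearly, and give each of them a direction. For every 3-element set which is not a triangle, let $(u,v)$ be its least non-edge and $x$ its third vertex, and add $(u,v,x)$ to $R$. The result is a linear 3-hypertournament. A clique with at least two vertices has a leading pair by assumption. In any set which is not a clique, the least non-edge is a leading pair.
\end{proof}

Call a structure \emph{irreducible} if any two distinct vertices occur together in a tuple of some relation. The following is a special case of~\cite[Theorem~2.11]{HN}.

\begin{theorem}[Hubi\v cka, Ne\v set\v ril~\cite{HN}]\label{thm:HN}
Let $\K$ be a strong amalgamation class of finite structures linearly ordered by $<$. Consider the finite structures $\str C$ in which $<$ is acyclic and all irreducible substructures belong to $\K$. Suppose that each such $\str C$ can be turned into a member of $\K$ by adding tuples to its relations, without changing any of its irreducible substructures. Then $\K$ is Ramsey.
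\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:expansions}]
Lemma~\ref{lem:completion} for graphs with no edges shows that $\Lead$ is unbounded. For graphs which are unions of two cliques, it shows that $\Lead$ has strong amalgamation. Let $\str M$ be the \Fraisse{} limit of $\Lead$.

\medskip
\noindent(1) Let $\bar a_0,\bar a_1,\ldots$ be tuples in a model of the theory of $\str M$ with $\varphi(\bar a_i,\bar a_j)$ for all $i<j$. We may include any parameters of $\varphi$ in the tuples. By Ramsey's theorem we may assume that all pairs $(\bar a_i,\bar a_j)$ with $i<j$ have the same quantifier-free type.

Suppose that the $s$-th entry of $\bar a_0$ equals the $t$-th entry of $\bar a_1$. The same equality holds for the pairs $(\bar a_0,\bar a_2)$ and $(\bar a_1,\bar a_2)$, so both entries are constant along the sequence. Hence the tuples share a set $Z$ of constant entries and are otherwise disjoint.

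Take four copies $(\bar b_i)_{i\in\Z_4}$ of $\bar a_0$ which share $Z$ and are otherwise disjoint. On each pair $(\bar b_i,\bar b_{i+1})$ copy the structure induced on $(\bar a_0,\bar a_1)$. These four structures belong to $\Lead$ and agree on their intersections. Let $\Gamma$ be the union of the complete graphs on their vertex sets. Since a 4-cycle has no triangle, every clique of $\Gamma$ lies in one of the four structures.

Lemma~\ref{lem:completion} now gives a member of $\Lead$, which we embed into $\str M$. By quantifier elimination, $\varphi(\bar b_i,\bar b_{i+1})$ holds for all $i\in\Z_4$.

\medskip
\noindent(2) The class $\K$ of all linear orderings of members of $\Lead$ has strong amalgamation. Let $\str C$ be as in Theorem~\ref{thm:HN}, and let $\Gamma$ join the pairs of vertices which are related by $<$.

Every triple in $R$ spans an irreducible substructure of $\str C$. This substructure belongs to $\K$, so the triple spans a triangle of $\Gamma$. It follows that the irreducible substructures of $\str C$ are exactly those induced on cliques of $\Gamma$. We complete $R$ by Lemma~\ref{lem:completion} and extend $<$ to a linear order. By Theorem~\ref{thm:HN}, the class $\K$ is Ramsey.

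\medskip
\noindent(3) Let $\Lead^+$ be a precompact expansion of $\Lead$. It is unbounded and has only finitely many isomorphism types of ordered pairs of vertices. By the pigeonhole principle, some $\str A\in\Lead^+$ has distinct vertices $x,y,z$ such that $(x,y)\mapsto(x,z)$ is a partial automorphism. By Lemma~\ref{lem:rigid}, this map does not extend to an automorphism of any member of $\Lead^+$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
A homogeneous relational structure whose automorphism group has a dense locally finite subgroup has an age with EPPA. Theorem~\ref{thm:main} therefore excludes such subgroups for all countably infinite homogeneous $\str H_4$-free 3-hypertournaments.

We have not decided EPPA for the class of all finite 3-hypertournaments, nor for those of Sullivan's classes which contain $\str W_m$ or its reverse for every $m$. EPPA for all 3-hypertournaments would imply EPPA for tournaments. To see this, orient each triple of a tournament by the majority of its arcs, and add a new vertex $v$ with $(v,a,b)\in R$ for every arc $(a,b)$. In any EPPA-witness for this structure, the triples containing $v$ define an EPPA-witness for the tournament.

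Our definition of $\Lead$ places a condition on sets of every size. We do not know whether Theorem~\ref{thm:expansions} holds for a class given by finitely many forbidden substructures. In particular, we do not know whether the $\str H_4$-free 3-hypertournaments have a precompact expansion with EPPA.

\end{document}
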